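# A short proof of Bourgain's theorem on the Fourier–Walsh spectrum of the Möbius function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Möbius function on $\{0,1,\dots,2^n-1\}\simeq\{0,1\}^n$ has Fourier–Walsh mass $O\big(\sqrt{n_0/n}\,\log n\big)$ on the levels up to $n_0$. This contains Bourgain's theorem on the levels below $n^{2/3}$. The proof avoids the circle method and needs only an upper bound sieve and the classical zero-free region for characters modulo a power of 2.

## 0. Introduction

This note gives a new proof of the main theorem of Bourgain's paper [B2], which says that the Möbius function has little mass on Walsh functions of low weight. We obtain it in the following form.

**Theorem 1.** *Let $n\ge2$, $N=2^n$ and $1\le n_0\le n$. Then*
$$\sum_{|A|\le n_0}|\widehat\mu(A)|^2\ll\Big(\frac{n_0}{n}\Big)^{1/2}\log n.\tag{0.1}$$
*Here $A\subset\{0,\dots,n-1\}$, $\mu(0)=0$, and in terms of the binary expansion $x=\sum_j x_j2^j$,*
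$$\widehat\mu(A)=\frac1N\sum_{0\le x<N}\mu(x)w_A(x),\qquad w_A(x)=\prod_{j\in A}(1-2x_j).\tag{0.2}$$

Theorem 1 of [B2] is the bound $(\log n)^{-\lambda}$ for $n_0\sim(\log n)^{-1-c\lambda}n^{2/3}$, with $\lambda>0$ fixed and $n$ large. It follows from (0.1), which gives $O(n^{-1/6}\log n)$ for every $n_0\le n^{2/3}$.

The earlier papers of Green [Gr] and Bourgain [B1] bound the individual coefficients $\widehat\mu(A)$. The purpose of going past level $n^{1/2}$ in [B2] was to answer a question of Kalai about monotone functions, and we recover that application.

**Corollary 2.** *If $F:\{0,1\}^n\to\{1,-1\}$ is monotone, then*
$$\frac1N\sum_{0\le x<N}\mu(x)F(x)\ll n^{-1/12}(\log n)^{1/2}.$$

Indeed, for monotone $F$ both $\sum_{A\ni j}\widehat F(A)^2$ and $|\widehat F(\{j\})|$ equal the probability that flipping $x_j$ changes $F$. Hence $\sum_A|A|\widehat F(A)^2\le\sqrt n$ (cf. [B-T]). Now split $\sum_A\widehat\mu(A)\widehat F(A)$ at $|A|=n^{2/3}$ and apply Cauchy–Schwarz to each part.

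The argument of [B2] uses the circle method. It combines Vinogradov's minor arc estimate, the major arc theorems of Balog and Perelli [B-P], and a long analysis of a possible Siegel zero. Recent preprints offer two ways to shorten it. The exclusion of Siegel zeros [O2], [Gu] removes the third ingredient but leaves the other two. The zero-free half-plane of [O1] gives a power saving for exponential sums over $\mu$, and with it the theorem, at the price of a far deeper input. None of these results is used below.

Our starting point is that a small set $A$ usually misses two short blocks of digits, one near each end of the expansion. In §2 we show that once $\mu$ has been averaged over two such blocks, averaging over all the digits between them changes almost nothing. The reason is that multiplication by a small prime $p$ acts on those digits as a dilation, so it moves their frequencies into $p\mathbb Z$, and a nonzero integer lies in few of the sets $p\mathbb Z$. This is the new step. What remains is a function of the outer digits, and in §3 we treat it with characters to a single modulus $2^k$.

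Several ideas are borrowed. Gaps in $A$ were exploited by Harman and Kátai [H-K], and a block of digits is selected by averaging in [B2, §3]. The absence of exceptional zeros for the moduli $2^k$ was used in this context by Green [Gr]. Comparing dilates by small primes is the method of Daboussi, Kátai [K] and Bourgain–Sarnak–Ziegler [B-S-Z]. We implement it through Ramaré's identity, as in [Ma-Ra], and discard long carries, as in [M-R]. The argument of §3 is a simple case of Halász's method (see [G-H-S]). Much more general estimates of that type are in [K-M-T].

The bound (0.1) is $o(1)$ for $n_0=o(n/(\log n)^2)$, essentially the range that [B2] reaches when there is no Siegel zero. It is not the strongest known. Bourgain's later paper [B3] reaches levels proportional to $n$ (see the statement in [K-K-V, Theorem 2.2]), and we do not reprove that result.

## 1. Preliminaries

Implied constants are absolute, and $e(\theta)=e^{2\pi i\theta}$. Write $\Omega=\{0,\dots,N-1\}$ and $\langle f,g\rangle=N^{-1}\sum_{x\in\Omega}f(x)g(x)$. The left side of (0.1) is at most 1. We may therefore assume that $n$ is large and that $n_0$ is an integer with $n_0\le n/100$.

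Apart from the Chebyshev–Mertens estimates and Perron's formula, we quote two textbook facts.

*The upper bound sieve* ([M-V], Theorem 3.6, with Mertens' formula). If $2\le P_0\le P\le N^{1/2}$, then
$$\#\{1\le x\le N:\ x\text{ has no prime factor in }(P_0,P]\}\ll N\frac{\log P_0}{\log P}.\tag{1.1}$$

*The classical zero-free region* ([M-V], Theorems 6.7, 11.3 and 11.4). There is an absolute constant $0<c<1$ such that, for $q=2^k$ large and every character $\chi \pmod q$, the function $1/L(s,\chi)$ is holomorphic and satisfies
$$\frac1{L(\sigma+it,\chi)}\ll\log\big(q(|t|+4)\big)\qquad\text{in the region }\ \sigma\ge1-\frac{c}{\log(q(|t|+4))}.\tag{1.2}$$
For a general modulus one must allow for an exceptional zero of a real character. Here every real character is a character modulo 8. Only four fixed $L$-functions are therefore concerned, and none vanishes near $s=1$.

For a set $J$ of digit positions, let $E_J$ denote averaging over the digits $x_j$, $j\in J$. This operator fixes $w_A$ if $A\cap J=\emptyset$ and annihilates it otherwise. Thus
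$$\langle\mu,E_J\mu\rangle=\sum_{A\cap J=\emptyset}|\widehat\mu(A)|^2.\tag{1.3}$$

Let $m$ be a positive integer, to be chosen at the end of §3, such that
$$k=2mn_0\qquad\text{satisfies}\qquad\sqrt n\le k\le n/2.\tag{1.4}$$
Cut each of $[0,k)$ and $[n-k,n)$ into $2n_0$ blocks of length $m$. A set $A$ with $|A|\le n_0$ misses at least half of the blocks on each side. So it misses $I\cup J$ for at least a quarter of the pairs consisting of a lower block $I$ and an upper block $J$. Averaging (1.3) over these pairs, we find
$$I=[a,a+m)\subset[0,k),\qquad J=[b,b+m)\subset[n-k,n)$$
such that
$$\sum_{|A|\le n_0}|\widehat\mu(A)|^2\le4\langle\mu,E_{I\cup J}\mu\rangle=4\langle\mu,f\rangle+4\langle\mu,g\rangle,\tag{1.5}$$
where
$$g=E_{[a,b+m)}\mu,\qquad f=E_{I\cup J}\mu-g.$$
Since $E_{[a,b)}E_{I\cup J}=E_{[a,b+m)}$, these functions have the following properties:
$$|f|\le2,\qquad f\text{ does not depend on the digits in }I\cup J,\qquad E_{[a,b)}f=0;\tag{1.6}$$
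$$|g|\le1,\qquad g\text{ depends only on the digits in }[0,k)\cup[n-k,n).\tag{1.7}$$
Nothing else about $f$ and $g$ will be used. We extend both by zero to the integers $x\ge N$. This preserves (1.6), because the condition $x<N$ involves only digits in positions $\ge n$.

## 2. Contribution of the Middle Digits

We begin with the almost orthogonality of prime dilates.

**Lemma 1.** *Let $R$ be a power of 2 with $2^m\le R\le N$, and let $\mathcal Q$ be a set of odd primes not exceeding $P$. For each $p\in\mathcal Q$, let $s_p\in\mathbb Z$ and let $\varphi_p:\mathbb Z/R\mathbb Z\to[-2,2]$ have mean zero and be constant on every interval $[j2^m,(j+1)2^m)$. Then*
$$\frac1R\sum_{z \bmod R}\Big|\sum_{p\in\mathcal Q}\varphi_p(pz+s_p)\Big|\le2\sqrt{n|\mathcal Q|}+2P^22^{-m/2}.\tag{2.1}$$

*Proof.* We use the normalized $L^2$ norm on $\mathbb Z/R\mathbb Z$. Expand $\varphi_p$ in the characters $e(rz/R)$, $-R/2<r\le R/2$. Write $\varphi_p=\varphi_p^\flat+\varphi_p^\sharp$, where $\varphi_p^\flat$ collects the frequencies $|r|<R/(2P)$.

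At the remaining frequencies, $|e(r/R)-1|\ge4|r|/R\ge2/P$. Also $\varphi_p(z+1)=\varphi_p(z)$ for all but a proportion $2^{-m}$ of the $z$. By Parseval,
$$\|\varphi_p^\sharp\|_2\le\frac P2\,\|\varphi_p(\cdot+1)-\varphi_p\|_2\le2P2^{-m/2}.$$
Since $p$ is odd, $z\mapsto pz+s_p$ permutes $\mathbb Z/R\mathbb Z$. Hence the functions $\varphi_p^\sharp$ contribute at most $2P^22^{-m/2}$ to (2.1).

The frequencies of $z\mapsto\varphi_p^\flat(pz+s_p)$ are nonzero multiples of $p$ in $(-R/2,R/2)$. A nonzero integer in this interval has fewer than $n$ prime factors, so each frequency occurs for fewer than $n$ primes $p$. By Parseval, and Cauchy–Schwarz at each frequency,
$$\Big\|\sum_{p\in\mathcal Q}\varphi_p^\flat(p\,\cdot+s_p)\Big\|_2^2\le n\sum_{p\in\mathcal Q}\|\varphi_p^\flat\|_2^2\le4n|\mathcal Q|.\qquad\square$$

**Lemma 2.** *If $f$ satisfies (1.6), then*
$$\langle\mu,f\rangle\ll\frac{\log n}{m}.\tag{2.2}$$

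*Proof.* Put $P=2^{m/5}$. We may assume $P>n^3$, since otherwise (2.2) is trivial. Let $\mathcal P$ be the set of primes in $(n^3,P]$, and let $\omega(x)$ count the primes of $\mathcal P$ dividing $x$.

If $x\ge1$ has $\omega(x)\ge1$ and is not divisible by $p^2$ for any $p\in\mathcal P$, then
$$\mu(x)=-\sum_{\substack{py=x\\ p\in\mathcal P}}\frac{\mu(y)}{1+\omega(y)}.\tag{2.3}$$
This is Ramaré's identity. For every $x\ge1$, both sides of (2.3) are at most 1 in absolute value. By (1.1), the number of excluded $x<N$ is $\ll N(\log n)/m+N/n^3$. Therefore
$$N|\langle\mu,f\rangle|\le\sum_{y\in\Omega}\Big|\sum_{p\in\mathcal P}f(py)\Big|+O\Big(\frac{N\log n}{m}\Big).\tag{2.4}$$

Set $R=2^{b-a}$ and write
$$y=u+2^az+2^bv,\qquad 0\le u<2^a,\quad 0\le z<R,\quad 0\le v<2^{n-b}.$$
Call $v$ *bad* if, for some $p\in\mathcal P$, the interval $(pv,pv+p)$ contains a multiple of $2^m$. For a given odd $p$ this confines $v$ to fewer than $p$ classes modulo $2^m$. As $n-b\ge m$, the proportion of bad $v$ is at most $P^22^{-m}$. They contribute at most $2P^32^{-m}N$ to the sum in (2.4).

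Now fix $u$ and a value of $v$ that is not bad, and let $z$ vary. The digits of $py$ behave as follows.

- Those in positions below $a$ are constant, since $py\equiv pu\pmod{2^a}$.
- Those in $[a,b)$ form the residue of $pz+s_p$ modulo $R$, where $s_p=\lfloor pu/2^a\rfloor$.
- Those in $J=[b,b+m)$ do not affect $f$.
- Those in positions $\ge b+m$ are constant, since $pv\le py/2^b<pv+p$ and $v$ is not bad.

Thus $f(py)=\varphi_p(pz+s_p)$, where $\varphi_p$ is obtained from $f$ by fixing the digits outside $[a,b)$. It has mean zero because $E_{[a,b)}f=0$. It is constant on the intervals $[j2^m,(j+1)2^m)$ because $f$ does not depend on the digits in $I$.

The last item also shows that the set $\mathcal Q(y)=\{p\in\mathcal P:py<N\}$ does not depend on $z$. Only these primes contribute to (2.4). Apply Lemma 1 to $\mathcal Q(y)$, sum over $u$ and $v$, and add the contribution of the bad $v$. This gives
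$$\sum_{y\in\Omega}\Big|\sum_{p\in\mathcal P}f(py)\Big|\ll\sum_{y\in\Omega}\sqrt{n|\mathcal Q(y)|}+N\big(P^22^{-m/2}+P^32^{-m}\big).\tag{2.5}$$
We have $|\mathcal Q(y)|\le2N/(y+1)$, and $\mathcal Q(y)$ is empty for $y\ge N/n^3$. So the right side of (2.5) is
$$\ll\sqrt{nN}\,\sqrt{N/n^3}+N2^{-m/10}\ll N/m.$$
Together with (2.4), this proves (2.2). $\square$

## 3. Contribution of the Outer Digits

With $c$ as in (1.2), put
$$q=2^k,\qquad T=q^4,\qquad U=n^{24k/c}.\tag{3.1}$$
Note that $U\ge q^3$, and that $q\ge2^{\sqrt n}$ exceeds any fixed power of $n$. We first record a standard consequence of (1.2).

**Lemma 3.** *Suppose $U<N$. For all $\chi \pmod q$ and $|t|\le T$,*
$$M(\chi,t):=\sum_{U<\ell\le N}\frac{\mu(\ell)\chi(\ell)}{\ell^{1+it}}\ll n^{-2}.\tag{3.2}$$

*Proof.* For $X=U$ and $X=N$, Perron's formula ([M-V], Corollary 5.3) gives
$$\sum_{\ell\le X}\frac{\mu(\ell)\chi(\ell)}{\ell^{1+it}}=\frac1{2\pi i}\int_{1/n-iT}^{1/n+iT}\frac{X^s}{L(1+it+s,\chi)}\,\frac{ds}s+O\Big(\frac nT+\frac1X\Big).$$
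By (1.2) we may move the segment to $\operatorname{Re}s=-c/(6k)$, and $1/L\ll k$ throughout. The horizontal sides contribute $O(k/T)$. The new vertical side contributes $O(k^2U^{-c/(6k)})=O(n^{-2})$. The residue at $s=0$ does not depend on $X$, so it cancels when the two sums are subtracted. $\square$

**Lemma 4.** *If $g$ satisfies (1.7), then*
$$\langle\mu,g\rangle\ll\frac{k\log n}{n}.\tag{3.3}$$

*Proof.* We may assume $U<N$, since otherwise (3.3) is trivial. By (1.7),
$$g(x)=G\big(x\bmod q,\ \lfloor qx/N\rfloor\big),$$
where $|G|\le1$ and $G(\cdot,j)=0$ for $j\ge q$. For a residue $u \pmod q$ and real $y>0$, define
$$h_u(y)=G\big(u,\lfloor qy/N\rfloor\big)-G\big(2u,\lfloor2qy/N\rfloor\big)\quad(u\text{ odd}),\qquad h_u=0\quad(u\text{ even}).$$
Each $h_u$ is bounded by 2, vanishes for $y\ge N$, and has total variation at most $4q$. Since $\mu(2x)$ equals $-\mu(x)$ for odd $x$ and vanishes for even $x$,
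$$N\langle\mu,g\rangle=\sum_{1\le x<N}\mu(x)h_x(x).$$

Multiply by $\log N$. Using $\sum_{1\le x<N}\log(N/x)\le N$ and the identity $\mu\cdot\log=-\Lambda*\mu$, we get
$$N\log N\,\langle\mu,g\rangle=-\sum_{y\ell<N}\Lambda(y)\mu(\ell)h_{y\ell}(y\ell)+O(N).$$
The terms with $y\le U$ or $\ell\le U$ contribute
$$\ll N\sum_{y\le U}\frac{\Lambda(y)}y+\sum_{\ell\le U}\ \sum_{y\le N/\ell}\Lambda(y)\ll N\log U.$$
In the other terms we use $\Lambda(y)\le\log N$. Hence
$$N|\langle\mu,g\rangle|\le\sum_{U<y<N}|\Phi_y(y)|+O\Big(\frac{Nk\log n}{n}\Big),\qquad\Phi_u(y):=\sum_{U<\ell\le N}\mu(\ell)h_{u\ell}(y\ell).\tag{3.4}$$

Next we replace the sum over $y$ by an integral. On $[U,\infty)$ only the terms $\ell<N/U$ of $\Phi_u$ survive, so $\Phi_u$ has variation at most $4qN/U$ there. Compare $|\Phi_u(y)|$, for each integer $y>U$ with $y\equiv u\pmod q$, with the mean of $|\Phi_u|$ over $[y,y+q]$. Summing over $y$ and $u$, and then applying Cauchy–Schwarz, we obtain
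$$\sum_{U<y<N}|\Phi_y(y)|\le\frac1q\sum_{u \bmod q}\int_U^N|\Phi_u(y)|\,dy+\frac{4q^2N}U\le\sqrt{\log N}\,\|\Phi\|_*+\frac{4N}q.\tag{3.5}$$
Here, for a family $\Psi=(\Psi_u)$ that vanishes for even $u$, we write
$$\|\Psi\|_*^2=\frac1q\sum_{u \bmod q}\int_0^\infty|\Psi_u(y)|^2\,y\,dy,\qquad\widetilde\Psi(\chi,t)=\frac1q\sum_{u \bmod q}\overline\chi(u)\int_0^\infty\Psi_u(y)\,y^{it}\,dy.$$
Orthogonality of the $q/2$ characters and Plancherel's theorem in the variable $\log y$ give
$$\sum_{\chi \bmod q}\int_{\mathbb R}|\widetilde\Psi(\chi,t)|^2\,dt=\pi\|\Psi\|_*^2.\tag{3.6}$$

Only odd $\ell$ contribute to $\Phi$, and the change of variables $(u,y)\mapsto(u\ell,y\ell)$ shows that
$$\widetilde\Phi(\chi,t)=M(\chi,t)\,\widetilde h(\chi,t).$$
For $|t|\le T$ we use Lemma 3, together with (3.6) for $h$ and the bound $\|h\|_*\ll N$. For $|t|>T$ we use the trivial bound $M\ll n$ and the bound $\widetilde h(\chi,t)\ll qN/|t|$, which follows on integrating by parts. Thus
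$$\|\Phi\|_*^2\ll n^{-4}N^2+q\cdot n^2\cdot\frac{q^2N^2}{T}\ll n^{-4}N^2.$$
So (3.5) is $O(Nn^{-3/2})$, and (3.4) yields (3.3). $\square$

It remains to choose $m$. By (1.5) and Lemmas 2 and 4,
$$\sum_{|A|\le n_0}|\widehat\mu(A)|^2\ll\Big(\frac1m+\frac{mn_0}n\Big)\log n.\tag{3.7}$$
Take $m=\lceil(n/n_0)^{1/2}\rceil$. Then $2\sqrt{nn_0}\le k\le4\sqrt{nn_0}$, so (1.4) holds because $1\le n_0\le n/100$. With this choice (3.7) becomes (0.1), and Theorem 1 is proved.
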